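\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem*{hyp}{Hypothesis N}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{Consensus Division with Linearly Many Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A necklace with $m$ beads of $n$ colors can be divided in any ratio $\alpha$ compatible with the bead counts, using $2n$ cuts. Exhaustive search finds such a division in time $m^{O(n)}$, and the polynomial-time algorithm of Alon and Graur spends $O(n\log m)$ cuts. We ask how close to the existence bound an efficient algorithm can come, and prove the following.
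\begin{enumerate}
\item Assume the Nikodym (Kakeya) maximal conjecture in its form with polylogarithmic loss. Then a division with $20n$ cuts can be found in expected time $f(n)\cdot m^{O(1)}$, for every fixed $\alpha$.
\item Unconditionally, for every $\eps>0$ it is NP-hard to distinguish necklaces that need at most $n^{\eps}$ cuts from those that need at least $n^{1-\eps}$.
\end{enumerate}
The algorithm makes the same cuts work at all scales. It combines a degree argument, matrix scaling and almost-periodicity, and the conjecture enters through a single covering lemma.
\end{abstract}

\section{Introduction}

In consensus division, $n$ agents value an interval differently, and we look for a union of few subintervals that is worth the same fraction $\alpha$ to all of them. Necklace splitting is the discrete version. For $\alpha=1/2$, $n$ cuts are enough \cite{HR,GW}. For general $\alpha$, $2n$ cuts are enough \cite{SW}. Both proofs are topological, and halving a necklace with $n$ cuts is PPA-complete \cite{FG}.

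It is natural to hope that additional cuts make the search easier. A sublinear surplus of $n^{1-\delta}$ does not help \cite{FHSZ}, while $O(n\log m)$ cuts can be found in polynomial time \cite{AG}. Goldberg and Li \cite{GL} studied the linear budgets in between. They proved that, for each prime $p$, a suitable linear number of cuts puts the problem in PPA-$p$. This leaves open whether a linear budget admits any algorithm that is substantially faster than trying all positions of the cuts.

\subsection{Our Contribution}

Our main result links this question to a classical conjecture of harmonic analysis, stated as Hypothesis~N in Section~\ref{sec:prelim}.

\begin{inftheorem}
Under Hypothesis N, necklace splitting in any fixed ratio with $20n$ cuts is randomized fixed-parameter tractable in the number of colors. Likewise, consensus division with $20n$ cuts and error $\eps$ takes time $f(n)$ times a fixed polynomial in $1/\eps$ and the input size.
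\end{inftheorem}

Thus a constant-factor increase in the number of cuts removes $n$ from the exponent of the running time. We stress two limitations. The theorem is conditional, since we do not prove Hypothesis~N. Also, $f$ grows very quickly, so the existence of a polynomial-time algorithm with $O(n)$ cuts remains open.

The proof has two parts. In Section~\ref{sec:dense} we confine $n$ cuts to $n$ windows and give up on reaching a prescribed vector of bead counts. Instead we reach a $1/\mathrm{polylog}(m)$ fraction of all plausible vectors, by shrinking the windows in a bounded number of rounds. No round adds a cut. The obstacle is that the regions reachable from different subwindows are long and thin and may overlap heavily, as in a Kakeya set. This is the only place where Hypothesis~N is needed. In Section~\ref{sec:alg} we show that four such dense sets together can absorb a large, structured family of errors. Up to these errors there are only $m^{o(1)}$ kinds of cut positions, so exhaustive search becomes affordable.

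We compare the number of cuts with $n$, and not with the optimum of the given instance. A short reduction explains why. It sharpens, for rational ratios, the NP-hardness of exact minimization proved in \cite{GL}.

\begin{inftheorem}
For every rational $\alpha\in(0,1)$ and $\eps>0$, approximating the least number of cuts within a factor $n^{1-\eps}$ is NP-hard.
\end{inftheorem}

\subsection{Background, Related Work}

The closest algorithmic work is that of Alon and Graur \cite{AG}, who spend $O(n)$ new cuts each time they halve the error. Borzechowski, Schnider and Weber \cite{BSW} give a fixed-parameter algorithm whose parameter measures the separability of the necklace, and is not bounded in terms of $n$. Liu, Xing and Yan \cite{LXY} determine how much \emph{error} removes PPA-hardness when only $n$ cuts are allowed. Minimizing the number of cuts is known as the paint shop problem \cite{BEH}.

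C\'ordoba \cite{Cor} proved Hypothesis~N in the plane. See \cite{DP} for the Nikodym maximal conjecture and its relation to the Kakeya maximal conjecture. The latter, with loss $\delta^{-\eps}$, is the subject of a recent preprint in dimension three \cite{OAI}, and \cite{Kul} reports a manuscript on local smoothing that covers all dimensions. A loss of $\delta^{-\eps}$ is too large for our argument, and we use none of these results.

Several of our tools are borrowed. Scaling a tuple of positive semidefinite matrices to control its mixed discriminant is due to Gurvits and Samorodnitsky \cite{GS}. The greedy selection in Section~\ref{sec:dense} follows C\'ordoba and Fefferman \cite{CF}. We use the lemma of Croot and Sisask \cite{CS} as Sanders \cite{San} does. The digit-by-digit rounding behind Lemma~\ref{lem:round} is in the spirit of \cite{SW,LSV}.

\section{Preliminaries}\label{sec:prelim}

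We use the problem names of \cite{GL}.

\begin{definition}
An instance of \emph{$\alpha$-INS} is a sequence of $m$ beads in which each of $n$ colors occurs. Its vector of color counts $T$ satisfies $\alpha T\in\Z^n$. A solution is a set of beads with color counts $\alpha T$. A \emph{cut} is a pair of adjacent beads of which exactly one is in the set.

An instance of \emph{$\alpha$-ICD} consists of $\eps>0$ and $n$ probability measures on $[0,1]$ with explicitly given step densities. A solution is a union of intervals whose measure is within $\eps$ of $\alpha$ for each of them.
\end{definition}

Write $F(x)\in\Z^n$ for the color counts of a set $x$ of beads. Let $\gamma(t)$ be the color counts of the first $t$ beads, and extend $\gamma$ linearly to $[0,m]$. For a function $\phi$ on $[0,m]$ put $F(\phi)=\int\phi\,d\gamma$. A \emph{unit vector} always means a standard basis vector.

A \emph{window} is a set $I=\{a,a+1,\dots,b\}$ of positions in $\{0,\dots,m\}$. Its beads are $a+1,\dots,b$, and it is \emph{live} if $a<b$. Its \emph{chords} are the vectors $\gamma(t)-\gamma(s)$ with $s,t\in I$.

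\paragraph{Conventions.} Assume $n\ge2$. In Sections~\ref{sec:dense} and~\ref{sec:alg}, constants, including those in $O(\cdot)$, may depend on $n$ and on a positive lower bound for $\min(\alpha,1-\alpha)$. A computation is \emph{fast} if it takes time $O(m^{c_0})$ for an \emph{absolute} constant $c_0$. We may assume that $m$ exceeds any given constant. In particular, factors such as $(\log m)^{O(1)}$ do not affect being fast.

\paragraph{The hypothesis.} For $g\colon\R^n\to\R$, let $M_\delta g(x)$ be the supremum of the averages of $|g|$ over the $\delta$-neighborhoods of unit segments centered at $x$.

\begin{hyp}
For every $n\ge2$ there are $1<p<\infty$ and $c$ such that
\[
\|M_\delta g\|_p\le c\,(\log(1/\delta))^c\,\|g\|_p\qquad\text{for all $g\in L^p(\R^n)$ and } 0<\delta<1/2 .
\]
\end{hyp}

The usual conjecture takes $p=n$. Any finite $p$ is enough for us.

\paragraph{Two tools.} The first is proved in Appendix~\ref{app}, and is used only as an existence statement.

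\begin{lemma}\label{lem:round}
Let $\phi\colon[0,m]\to[0,1]$ be a step function of total variation $V$ with $F(\phi)\in\Z^n$. Then some set $x$ of beads has $F(x)=F(\phi)$ and at most $V+2n$ cuts.
\end{lemma}

Norms and densities on a finite abelian group refer to the uniform probability measure.

\begin{lemma}[Croot--Sisask \cite{CS}; see also \cite{San}]\label{lem:cs}
Let $A,L$ be subsets of a finite abelian group, where $A$ has density at least $\sigma$. Put $h(x)=\Pr_{a\in A}[x+a\in L]$. For $r\ge2$ and $0<\eta<1$, the set of $s$ with $\|h(\cdot+s)-h\|_r\le\eta$ has density at least $(\sigma/2)^{c_1r/\eta^2}$, where $c_1$ is absolute.
\end{lemma}

\section{Reaching a Dense Set of Targets}\label{sec:dense}

\begin{definition}
A \emph{cell} $C$ consists of windows $I_1,\dots,I_n$ and linearly independent vectors $v_1,\dots,v_n$, where $v_j$ is a chord of $I_j$ or a unit vector. Put
\[
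\Sigma(C)=\Big\{\sum_j\gamma(t_j):t_j\in I_j\Big\},\quad
\Pi(C)=\sum_j[-1,1]\,v_j,\quad \det C=|\det(v_1,\dots,v_n)|.
\]
The cell is \emph{$\kappa$-tight}, for $\kappa\ge2$, if $\kappa\Pi(C)$ contains all unit vectors and all chords of all its windows.
\end{definition}

\begin{theorem}\label{thm:dense}
Assume Hypothesis N, and let $C$ be an $O(1)$-tight cell. There is a set $X(C)\subseteq\Sigma(C)$ with $|X(C)|\ge\det C/(\log m)^{O(1)}$, and a fast deterministic algorithm with the following behavior. Given $C$ and $y$, it decides whether $y\in X(C)$, and if so returns $t_j\in I_j$ with $\sum_j\gamma(t_j)=y$.
\end{theorem}

We prepare the proof with three lemmas. The first two are unconditional. They show that a tight cell can be shrunk towards \emph{any} positions and remain tight.

For positive semidefinite $n\times n$ matrices $B_j$, let $D(B_1,\dots,B_n)$ be the coefficient of $z_1\cdots z_n$ in $\det\sum_jz_jB_j$. If $B_j=\sum_{u\in G_j}uu^\top$, the Cauchy--Binet formula gives
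\begin{equation}\label{eq:cb}
D(B_1,\dots,B_n)=\sum_{u_1\in G_1,\dots,u_n\in G_n}\det(u_1,\dots,u_n)^2 .
\end{equation}
In particular, $D$ is monotone in each argument for the semidefinite order $\preceq$.

\begin{lemma}\label{lem:rado}
There is a constant $c>0$ such that $D(B_1,\dots,B_n)\ge c$ whenever $\sum_jB_j=\Id$ and $\tr B_j\ge1-\frac1{2n}$ for all $j$.
\end{lemma}

\begin{proof}
The sum of any $k$ of the matrices is at most $\Id$ and has trace greater than $k-1$. So it has rank at least $k$. By Rado's transversal theorem there are linearly independent vectors $u_j$ in the ranges of the $B_j$. Each $B_j$ dominates a positive multiple of $u_ju_j^\top$, so $D>0$. The tuples in question form a compact set, and $D$ is continuous.
\end{proof}

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $C$ be a $\kappa$-tight cell with a live window, and let $J_j\subseteq I_j$ be any windows. Then we can find fast a $(\kappa\log m)^{O(1)}$-tight cell with windows $J_j\subseteq I'_j\subseteq I_j$, such that $I'_j=J_j$ for some $j$ for which $I_j$ is live.
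\end{lemma}

\begin{proof}
Call a positive number \emph{moderate} if it and its inverse are at most $(\kappa\log m)^{O(1)}$.

\emph{Step 1: matrices for the windows.} Fix $b_j\in J_j$. Grow a window one position at a time, from $\{b_j\}$ to $J_j$ and then to $I_j$. Maintain a list of vectors, initially the unit vectors, and let $Q$ be the sum of $uu^\top$ over the list. When position $t$ joins the window, append $u=\gamma(t)-\gamma(b_j)$ if $u^\top Q^{-1}u>1$. Each appended vector at least doubles $\det Q$, and $\det Q\le(1+m^3)^n$. So the number $r_j$ of appended vectors is $O(\log m)$.

Let $Q_j^k$ be the matrix after $k$ vectors have been appended. Let $\ell_j$ be the number appended by the time the window equals $J_j$. Put $I_j^{\ell_j}=J_j$, and for $k>\ell_j$ let $I_j^k$ be the window just after the $k$-th vector is appended. Then:
\begin{enumerate}
\item[(a)] Every chord $u$ of $I_j^k$ satisfies $uu^\top\preceq4Q_j^k$. Every chord of $I_j$ satisfies $uu^\top\preceq4Q_j^{r_j}$.
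\item[(b)] $\Id\preceq Q_j^k\preceq Q_j^{k+1}\preceq5Q_j^k$.
\end{enumerate}
For (a), a chord is a difference of two vectors $\gamma(t)-\gamma(b_j)$, each with $u^\top Q^{-1}u\le1$. For (b), a newly appended vector differs from such a vector by a unit vector, up to sign.

\emph{Step 2: weights.} Write $Q_j=Q_j^{r_j}$ and define
\[
\Psi(x)=\ln\det\sum_je^{x_j}Q_j-\sum_jx_j\qquad(x\in\R^n).
\]
Since $v_jv_j^\top\preceq4Q_j$, we have $\Psi(x)\ge2\ln\det C-n\ln4$ for all $x$. All listed vectors lie in $\kappa\Pi(C)$, so $\Psi(0)\le2\ln\det C+O(\log(\kappa\log m))$. Hence $\Psi(x)+\frac1{2n}\|x\|_1$ has a minimizer $x$, and the weights $w_j=e^{x_j}$ are moderate. At the minimizer every partial derivative of $\Psi$ has absolute value at most $\frac1{2n}$. Therefore
\begin{equation}\label{eq:lev}
\tr\Big(\big(\textstyle\sum_iw_iQ_i\big)^{-1}w_jQ_j\Big)\ge1-\frac1{2n}\qquad\text{for all }j.
\end{equation}

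\emph{Step 3: shrinking.} If $I_j$ is live, let $A_j(s)$, $s\in[0,1]$, run piecewise linearly through $w_jQ_j^{\ell_j},\dots,w_jQ_j^{r_j}$. Otherwise $Q_j=\Id$, and we put $A_j(s)=s\,w_j\Id$. For $s\in[0,1]^n$ define
\[
S(s)=\sum_jA_j(s_j),\qquad \tau_j(s)=\tr\big(S(s)^{-1}A_j(s_j)\big).
\]
The matrix $S(s)$ is invertible because some window is live. The set of $s$ with all $\tau_j(s)\ge1-\frac1{2n}$ is compact, and it is nonempty by \eqref{eq:lev}. Choose $s$ in it with $\sum_js_j$ minimal.

As $\sum_j\tau_j=n$, some $j$ has $\tau_j(s)\ge1$. If $s_j>0$, we could decrease $s_j$ slightly. This keeps $\tau_j$ above the threshold, and it does not decrease any other $\tau_i$, because $S^{-1}$ does not decrease. So $s_j=0$. The window $I_j$ is live, since otherwise $\tau_j(s)=0$.

\emph{Step 4: the new cell.} Write $S=S(s)$. For each live $I_i$, round $A_i(s_i)$ up to a vertex $w_iQ_i^{k_i}$ of its path, taking the first one at or after $s_i$, and set $I_i'=I_i^{k_i}$. For the other windows take $k_i=0$. Then $I'_j=J_j$ for the index $j$ of Step~3.

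Apply Lemma~\ref{lem:rado} to the matrices $S^{-1/2}A_i(s_i)S^{-1/2}$. We have $A_i(s_i)\preceq w_iQ_i^{k_i}$, and each list has length $O(\log m)$. So \eqref{eq:cb} yields vectors $v_i'$ from the lists defining $Q_i^{k_i}$ for which $|\det(S^{-1/2}v_1',\dots,S^{-1/2}v_n')|$ is at least a moderate number. Each $v_i'$ is a unit vector or a chord of $I_i'$.

By (b), $Q_i^{k_i}\preceq5S/w_i$ whenever $I_i$ is live. With (a), this bounds $\|S^{-1/2}u\|$ by a moderate number for every unit vector $u$ and every chord $u$ of a new window. Cramer's rule now bounds the coordinates of $u$ in the basis $v_1',\dots,v_n'$ by a moderate number, as required.

The algorithm performs Step~1 only. It then tries all $(\log m)^{O(1)}$ choices of the $k_i$ and $v_i'$ in which $k_j=\ell_j$ for some live $I_j$, and returns the tightest cell.
\end{proof}

The next lemma is our only use of Hypothesis~N.

\begin{lemma}[Covering]\label{lem:halo}
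Assume Hypothesis N. Let $\mathcal P$ be a finite family of parallelepipeds $b+\sum_j[-1,1]a_j$ with $1\le\|a_j\|\le m^2$, each containing the unit ball around its center. Let $0<\lambda\le1$, and suppose that $\vol(U\cap P)\ge\lambda\vol P$ for all $P\in\mathcal P$. Then
\[
\vol\bigcup\mathcal P\le\big(\lambda^{-1}\log m\big)^{O(1)}\vol U .
\]
\end{lemma}

\begin{proof}
For $1\le k\le2\log_2m+4$, take the maximal operator over the $\frac1n$-neighborhoods of centered segments of length $2^k$. It is a dilate of $M_\delta$ with $\delta=2^{-k}/n$. So the sum $\mathcal M$ of these operators has $L^p$ norm $(\log m)^{O(1)}$.

Let $P=b+K$ be in $\mathcal P$, with $K=\sum_j[-1,1]a_j$. Define $E_jg(x)=\mathbb E\,g(x+3\theta a_j+z)$, where $\theta$ is uniform in $[-1,1]$ and $z$ is independent and uniform in the ball of radius $1/n$. The density of $3\theta a_j+z$ is $O(1/\|a_j\|)$. Hence $E_jg\le O(1)\mathcal Mg$ for $g\ge0$.

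The kernel of $E_1\cdots E_n$ is the law of a uniform point of $3K$ plus an independent point of $K$. On $2K$ its density is $1/\vol(3K)$. For $x\in P$ we have $P\subseteq x+2K$, so $E_1\cdots E_n1_U(x)\ge3^{-n}\lambda$. Thus $\mathcal M^n1_U=\Omega(\lambda)$ on $\bigcup\mathcal P$. Chebyshev's inequality in $L^p$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The volume of a union of rational parallelepipeds in $\R^n$ can be computed from the arrangement of their facet hyperplanes. The time is polynomial in the input length, with an integer exponent $e$ depending on $n$. Let $q=\lceil(m+1)^{1/(ne)}\rceil$.

\emph{A tree of cells.} The root is $C$, and a cell with no live window is a leaf. For any other cell, partition each $I_j$ into at most $q$ windows of at most $\lceil|I_j|/q\rceil$ positions. For every choice of one part $J_j$ from each $I_j$, Lemma~\ref{lem:shrink} gives a child. There are at most $q^n$ children, and their sets $\Sigma(\cdot)$ cover that of the parent.

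Each step down the tree divides the size of some live window by $q$, rounding up. So the depth is at most the constant $B=n^2e$. Consequently all cells of the tree are $\kappa$-tight for one integer $\kappa=(\log m)^{O(1)}$.

For a cell $H$ of the tree put $b_H=\sum_j\gamma(\min I_j)$ and
\[
R(H)=b_H+n\kappa\Pi(H),\qquad P(H)=b_H+2n\kappa\Pi(H).
\]
Then $\Sigma(H)\subseteq R(H)$ and $\vol P(H)=(4n\kappa)^n\det H$. Adding to a point of $R(H)$ up to $n$ vectors $\theta u$, with $u$ a unit vector and $|\theta|\le1$, gives a point of $P(H)$. The parallelepipeds $P(H)$ have the form required in Lemma~\ref{lem:halo}.

\emph{The children fill a large volume.} We claim that, if $H$ is not a leaf,
\begin{equation}\label{eq:fill}
\vol\bigcup_{H'\text{ child of }H}P(H')\ \ge\ \det H .
\end{equation}
If $v_j$ is a chord of $I_j$, let $\pi_j\colon[0,1]\to\R^n$ follow $\gamma$ between its endpoints. Otherwise let $\pi_j(\theta)=\gamma(\min I_j)+\theta v_j$. In both cases $\pi_j(1)-\pi_j(0)=v_j$. Let $\Lambda$ be the lattice generated by the $v_j$. The map $\theta\mapsto\sum_j\pi_j(\theta_j)$ induces a map $\R^n/\Z^n\to\R^n/\Lambda$. Straightening the paths is a homotopy to an affine bijection, so the induced map has degree $\pm1$ and is onto. Hence the sum of the paths has volume at least $\det H$. Each of its points is a point of $\Sigma(H)$ plus at most $n$ vectors $\theta u$ as above. This proves \eqref{eq:fill}.

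\emph{The algorithm.} Set $\delta_B=(4n\kappa)^{-n}$ and $\delta_i=(\delta_{i+1}/(\kappa\log m))^{c}$ for a large constant $c$. For a non-leaf $H$ at depth $i$, go through its children in a fixed order. \emph{Select} a child $H'$ if the parallelepipeds $P(\cdot)$ of the previously selected children cover at most a $\delta_{i+1}/2$ fraction of $P(H')$.

On input $y$ at $H$, pass to the first selected child $H'$ with $y\in R(H')$, and fail if there is none. At a leaf, succeed if $y$ is the unique point of $\Sigma(H)$, and output the positions that form its windows. Let $X(H)\subseteq\Sigma(H)$ be the set of inputs on which this succeeds. A run visits at most $B+1$ cells, and the choice of $q$ makes the work at each of them fast.

\emph{Density.} We prove $|X(H)|\ge\delta_i\vol P(H)$ at depth $i$, by induction from the leaves. At a leaf all $v_j$ are unit vectors, so $\det H=1$ and the claim holds.

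Otherwise let $U$ be the union of $P(H')$ over the selected children. Take a selected child $H'$ and a point $y\in X(H')$. If $y$ is passed to an earlier selected child $H''$, then the cube $y+[0,1)^n$ lies in $P(H')\cap P(H'')$. These cubes are disjoint. So this happens to at most $\frac12\delta_{i+1}\vol P(H')$ points, and all other points of $X(H')$ are passed to $H'$. Summing over the selected children gives
\[
|X(H)|\ge\tfrac12\delta_{i+1}\vol U .
\]
For every child $H'$, selected or not, $U$ covers at least a $\delta_{i+1}/2$ fraction of $P(H')$. Lemma~\ref{lem:halo} and \eqref{eq:fill} therefore give $\vol U\ge(\delta_{i+1}/\log m)^{O(1)}\det H$. This proves the claim when $c$ is large enough. Since $B$ is a constant, $\delta_0=(\log m)^{-O(1)}$.
\end{proof}

\section{From Dense Sets to an Exact Division}\label{sec:alg}

\begin{theorem}[Main Theorem]\label{thm:main}
Assume Hypothesis N. A Las Vegas algorithm solves $\alpha$-INS with at most $20n$ cuts in expected time $f\cdot m^{c_0}$. Here $c_0$ is an absolute constant, and $f$ depends only on $n$ and on a positive lower bound for $\min(\alpha,1-\alpha)$.
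\end{theorem}

Fix a basis of chords of the whole necklace in which every chord has coordinates in $[-2,2]$. To find one, start with the unit vectors, and exchange a chord into the basis whenever this more than doubles the absolute determinant. This happens $O(\log m)$ times. We call these coordinates \emph{global}, and write $\Lambda_0$ for the lattice generated by the basis.

\begin{lemma}\label{lem:many}
For every constant $K$ we can find fast $K$ cells that are $O(1)$-tight and have determinant $\Omega(\det\Lambda_0)$, such that no two of their $Kn$ windows share a bead.
\end{lemma}

\begin{proof}
Work in global coordinates, and tile space by cubes of side $\eta=1/(8n^2K)$. Let $0=t_0<t_1<\dots<t_k$ be the integer times at which $\gamma$ visits a cube for the first time. Then $k=O(1)$. The candidate windows are $\{t_{i-1},\dots,t_i\}$, with chords $u_i=\gamma(t_i)-\gamma(t_{i-1})$.

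We choose the windows one at a time. Let $w$ be orthogonal to the vectors already chosen for the current cell, with $\|w\|_\infty=1$. If the vector $u$ of some single bead has $|w\cdot u|\ge\eta$, choose $u$ together with a one-point window.

Otherwise let $\rho_i$ be the diameter of $\{w\cdot\gamma(t_0),\dots,w\cdot\gamma(t_i)\}$. The point $\gamma(t_i-1)$ lies in a cube visited earlier, so
\[
\rho_i-\rho_{i-1}\le\min\{(n+1)\eta,\ |w\cdot u_i|\}.
\]
Some basis chord $u$ has $|w\cdot u|=1$, so $\rho_k\ge1-2n\eta\ge3/4$. The fewer than $Kn$ candidates already used contribute at most $1/4$ to $\rho_k$. Hence some unused candidate has $|w\cdot u_i|\ge1/(2k)$, and we choose it.

Every chosen vector has distance $\Omega(1)$ from the span of its predecessors in the cell. This gives the bound on the determinant, and tightness follows from Cramer's rule.
\end{proof}

Let $G=\Z^n/100n\Lambda_0$. Each element of $G$ has a unique representative with global coordinates in $[-50n,50n)$, and we can sample $G$ uniformly using the Hermite normal form.

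An \emph{absorber} consists of four cells from Lemma~\ref{lem:many}. A \emph{setting} of it is a set of beads consisting of an initial segment of each of its $4n$ windows.

\begin{lemma}[Absorption]\label{lem:absorb}
Assume Hypothesis N, and let $\eta=1/(1000n)$. Given an absorber, a fast randomized procedure produces a setting $z^0$ and defines a function $d\colon G\to[0,1]$ with $d(-s)=d(s)$ and $d(s+s')\le d(s)+d(s')$. With probability at least $9/10$, the following hold.
\begin{enumerate}
\item[(i)] The set $\{s:d(s)\le\eta\}$ has density at least $\exp(-O((\log\log m)^2))$.
\item[(ii)] Given $s$, we can estimate $d(s)$ within $\eta$.
\item[(iii)] Given $s$ with $d(s)\le1/8$, we can find a setting $z$ with $F(z)=F(z^0)+s$ in $G$.
\end{enumerate}
The procedures in (ii) and (iii) are fast. They, and the construction of $z^0$, fail with probability at most $m^{-3}$.
\end{lemma}

\begin{proof}
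For the $i$-th cell, translate the set of Theorem~\ref{thm:dense} by $-\sum_j\gamma(\min I_j)$. Its elements become color counts of unions of initial segments. They have global coordinates in $[-2n,2n]$, so they are distinct in $G$. We obtain sets $Y_1,\dots,Y_4\subseteq G$ of density at least $\beta=(\log m)^{-O(1)}$. For each of them we can test membership and recover the initial segments fast.

For $c_1,\dots,c_4\in G$ let
\[
A=\{a:\ c_1+a\in Y_1,\ c_2+a\in Y_2,\ c_3-a\in Y_3,\ c_4-a\in Y_4\}.
\]
If the $c_i$ are independent and uniform, $A$ has expected density at least $\beta^4$. By repeated trials and sampling we find $c_i$ for which its density is at least $\sigma=\beta^4/4$. We can then sample $A$ by rejection. Any $a_1,\dots,a_4\in A$ give a setting $z$ with
\begin{equation}\label{eq:four}
F(z)=c_1+c_2+c_3+c_4+(a_1+a_2-a_3-a_4)\quad\text{in }G.
\end{equation}
Let $z^0$ be the setting given by four equal elements.

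Let $A_0$ consist of $k=\lceil100/\sigma\rceil$ independent samples from $A$, and put $L=A-A_0$. We can test membership in $L$, and find a representation of a member, fast. Define
\[
h(x)=\Pr_{a\in A}[x+a\in L],\qquad \psi(s)=\mathbb E_{b\in A}\,h(s-b)=\Pr_{a,b\in A}[s+a-b\in L].
\]
With $\rho(x)=\Pr_{b\in A}[x+b\in A]$, the expectation of $1-\psi(0)$ over $A_0$ is
\[
\sum_{x\in G}\frac{\rho(x)}{|A|}(1-\rho(x))^k\le\frac{|G|}{k|A|}\le\frac1{100}.
\]
So $\psi(0)\ge3/4$ with probability at least $0.96$. Assume that this holds.

Put $r=\lceil\log_2(1/\sigma)\rceil=O(\log\log m)$ and $d(s)=\|h(\cdot+s)-h\|_r$. Symmetry and subadditivity are immediate, and (i) is Lemma~\ref{lem:cs}.

For (ii), it suffices to estimate $d(s)^r$ within $\eta^r=(\log m)^{-O(1)}$. We do so by averaging over $(\log m)^{O(1)}$ random points $x$, estimating $h(x)$ and $h(x+s)$ within $\eta^r/(4r)$ by further sampling.

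For (iii), H\"older's inequality gives $|\psi(s)-\psi(0)|\le\sigma^{-1/r}d(s)\le1/4$. Hence $\psi(s)\ge1/2$. Sampling finds $a,b,a'\in A$ and $a_0\in A_0$ with $s+a-b=a'-a_0$. Then $s=a'+b-a-a_0$, and \eqref{eq:four} gives the setting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be a constant integer with $1/k\le\min\{\alpha,1-\alpha,1/(8n^2)\}$, and put $N=n+k(2k)^n+1$. Use Lemma~\ref{lem:many} to build $N$ absorbers with disjoint sets of beads $W_1,\dots,W_N$. Apply Lemma~\ref{lem:absorb} to each, obtaining settings $z^0_1,\dots,z^0_N$.

\emph{Step 1: one of these settings extends to a solution.} Let $y_i=F(z^0_i)-\alpha F(W_i)$. Among the $y_i$ choose a basis of their span of maximum volume. Every $y_i$ has coordinates in $[-1,1]$ in this basis. By the choice of $N$, some $k+1$ of the remaining vectors have their coordinates in a common cube of side $1/k$. Let $y_g$ be one of them. It equals the average of the other $k$, plus a combination of basis vectors with coefficients of absolute value at most $1/k$. Thus
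\[
y_g=\sum_{i\ne g}\lambda_iy_i,\qquad|\lambda_i|\le\frac1k,\qquad\sum_{i\neq g}|\lambda_i|\le1+\frac1{8n}.
\]
Delete $W_g$ from the necklace, and on the shortened necklace consider
\[
\phi=\alpha-\sum_{i\ne g}\lambda_i\big(1_{z^0_i}-\alpha1_{W_i}\big).
\]
This function takes values in $[0,1]$. Each window contributes at most $2$ to the variation of $1_{z_i^0}-\alpha1_{W_i}$, so $\phi$ has variation at most $8n+1$. Moreover,
\[
F(\phi)=\alpha(T-F(W_g))-y_g=\alpha T-F(z_g^0)\in\Z^n .
\]
By Lemma~\ref{lem:round}, the shortened necklace has a set $x^*$ with these color counts and at most $10n+1$ cuts. If $\tilde\gamma$ denotes its prefix counts, there are therefore positions $t_1^*\le\dots\le t^*_{10n+2}$ with
\begin{equation}\label{eq:star}
\sum_i(-1)^i\tilde\gamma(t_i^*)=\alpha T-F(z^0_g).
\end{equation}
The algorithm does not know these positions. It carries out Steps~2 and~3 for every absorber, and we analyze the run for $g$. The index $g$ depends only on the settings $z_i^0$, and not on the samples $A_0$. So (i)--(iii) of Lemma~\ref{lem:absorb} hold for it with probability at least $9/10$.

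\emph{Step 2: few kinds of positions.} Define the distance between positions $t,t'$ of the shortened necklace as $d(\tilde\gamma(t)-\tilde\gamma(t'))$. Estimate all distances within $\eta=1/(1000n)$. Scan the positions, assigning each to an existing center at estimated distance at most $4\eta$, or making it a new center if there is none. The resulting classes have diameter at most $10\eta$.

Distinct centers have distance greater than $3\eta$. So the translates of $\{s:d(s)\le\eta\}$ by their values of $\tilde\gamma$ are disjoint. By (i), there are at most $\exp(O((\log\log m)^2))$ classes.

\emph{Step 3: exhaustive search.} Enumerate all sequences of $10n+2$ classes. There are $m^{o(1)}$ of them. For each, choose positions $t_1\le\dots\le t_{10n+2}$ in these classes, always taking the earliest one available, and discard the sequence if this fails. Let $x$ consist of the beads between $t_{2i-1}$ and $t_{2i}$ for all $i$, and put
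\[
s=\alpha T-F(z^0_g)-F(x).
\]
For the sequence of classes of the $t_i^*$, the greedy choice succeeds. In that case \eqref{eq:star} gives $d(s)\le(10n+2)\cdot10\eta\le1/8$. So (iii) supplies a setting $z$ with $F(x)+F(z)=\alpha T$ in $G$.

The set $x$ has at most $10n+2$ cuts. Reinserting a window, with an initial segment of it selected, adds at most two cuts. Hence $x\cup z$ has at most $18n+2\le20n$ cuts in the original necklace, and is a union of at most $10n+1$ intervals. The global coordinates of $F(x\cup z)-\alpha T$ therefore have absolute value at most $20n+4$. This vector lies in $100n\Lambda_0$, so it is zero.

The whole procedure is fast and succeeds with probability at least $1/2$. We verify its output and repeat if necessary. The constants that come from Hypothesis~N and Lemma~\ref{lem:rado} need not be known, because runs with increasing guesses for them can be interleaved.
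\end{proof}

\begin{remark*}
The same proof works if the loss in Hypothesis~N is $\exp(O((\log(1/\delta))^{c}))$ for some $c<1/2$. The number of classes in Step~2 is then $\exp(O((\log m)^{2c}))$, which is still $m^{o(1)}$.
\end{remark*}

\begin{corollary}
Assume Hypothesis N. For rational $\alpha$ bounded away from $0$ and $1$, $\alpha$-ICD can be solved with $20n$ cuts in expected time $f(n)$ times a fixed polynomial in $1/\eps$ and the input size. The same holds for a real $\alpha$ that is given to accuracy $\eps/2$.
\end{corollary}

\begin{proof}
Let $q\ge22n/\eps$ be an integer, large enough that $\alpha'=\lfloor\alpha q\rfloor/q\ge\alpha/2$. For each measure $i$ and each $j\in\{1,\dots,q\}$, place a bead of color $i$ at a $\frac{j-1/2}{q}$-quantile. Order the beads by location, breaking ties arbitrarily. Solve $\alpha'$-INS, and put each cut anywhere between the locations of its two beads. At a cut, each cumulative measure is within $1/(2q)$ of the corresponding fraction of beads. So the error is at most $(10n+1)/q\le\eps/2$. The remaining $\eps/2$ covers the error in a real $\alpha$.
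\end{proof}

\section{NP-Hardness of Approximating the Number of Cuts}

This section does not use Hypothesis~N.

\begin{theorem}
Let $\alpha=\ell/k\in(0,1)$ and $0<\eps<1/2$. It is NP-hard to distinguish instances of $\alpha$-INS that have a solution with at most $n^\eps$ cuts from those in which every solution has at least $n^{1-\eps}$ cuts.
\end{theorem}

\begin{proof}
Consider $M$ clauses over $N$ Boolean variables, where each clause is a list of $2k$ variables and demands that exactly $2\ell$ of its entries be true. Deciding satisfiability is NP-complete by Schaefer's dichotomy theorem \cite{Sch}.

Let $g=(N+M)^{\lceil1/\eps\rceil}$. Create a color $(c,r)$ for each clause $c$ and each $r\in\{1,\dots,g\}$, so that $n=Mg$. For each variable $v$, the block $(v,r)$ has one bead of color $(c,r)$ for every occurrence of $v$ in a clause $c$. Arrange the blocks in lexicographic order of $(v,r)$.

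Given a satisfying assignment, select all blocks of the true variables. This is a solution with fewer than $N\le n^\eps$ cuts. Conversely, take a solution with fewer than $g$ cuts. For some $r$, no cut lies strictly inside any block $(v,r)$. Declaring $v$ true when $(v,r)$ is selected then satisfies all clauses. So an unsatisfiable instance needs at least $g=n/M\ge n^{1-\eps}$ cuts.
\end{proof}

\section{Future Work}

\paragraph{Removing the hypothesis.} We need Lemma~\ref{lem:halo} only for the children of a cell. These form a special family, indexed by a product of $n$ sets of windows. A direct argument for such families would make Theorem~\ref{thm:main} unconditional. Alternatively, a version of Lemma~\ref{lem:absorb} with polynomial dependence on the density would let us tolerate a loss of $\delta^{-\eps}$.

\paragraph{Polynomial time.} When $m$ is polynomial in $n$, our algorithm does not improve on \cite{AG}. In that range we know neither a polynomial-time algorithm with $o(n\log n)$ cuts nor a hardness result for halving with $2n$ cuts.

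\appendix
\section{Proof of Lemma~\ref{lem:round}}\label{app}

The Hobby--Rice theorem \cite{HR} states that for any $n$ integrable functions on an interval, some $\pm1$-valued function with at most $n$ sign changes is orthogonal to all of them.

Suppose first that the values of $\phi$ are multiples of $2^{-k}$, with $k\ge1$. Let $O$ be the set where they are odd multiples. Choose a $\pm1$-valued $\chi$ with at most $n$ sign changes and $F(\chi1_O)=0$. The functions $\phi_\pm=\phi\pm2^{-k}\chi1_O$ satisfy $F(\phi_\pm)=F(\phi)$, and their values are multiples of $2^{-(k-1)}$ in $[0,1]$.

At a point where $\phi$ jumps by $a$ and $2^{-k}\chi1_O$ jumps by $b$, the absolute jumps of $\phi_+$ and $\phi_-$ have mean $\max(|a|,|b|)$. We always have $|b|\le2^{1-k}$. If $\chi$ does not change sign there and $b\ne0$, then the point is on the boundary of $O$, so $|b|=2^{-k}\le|a|$. Hence one of $\phi_\pm$ has variation at most $V+2n\cdot2^{-k}$. Repeating this for $k-1,\dots,1$ gives a $0/1$-valued function with at most $V+2n$ jumps and the same value of $F$.

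For general $\phi$, approximate its finitely many values by dyadic rationals. The variations of the approximations tend to $V$, so eventually the resulting $0/1$-valued functions have at most $\lfloor V+2n\rfloor$ jumps. Pass to a subsequence along which the initial value and the positions of the jumps converge.

It remains to move the jumps to integer positions. Suppose that one lies inside a bead. The selected amount of that color is an integer, so a second jump lies inside a bead of the same color. Move the two at equal speed, in directions that preserve this amount, until one of them reaches an integer or meets another jump. This reduces the number of jumps at non-integer positions and creates no new jump. Repeating the move completes the proof. \qed

\end{document}
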